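\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\ba}{\boldsymbol{a}}
\DeclareMathOperator{\Tr}{Tr}

\title[Locality of $J$-affine variety codes by counting roots]{Locality of $J$-affine variety codes\\ by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo, Hernando and Munuera proved that certain subfield-subcodes over $\F_q$ of $J$-affine variety codes have locality $(r,q-r)$. We prove their theorem by counting the roots of one polynomial in one variable. No basis of the subfield-subcode, matrix or dual code is needed. The same count proves their theorem on codes of length $2(q-1)$, and shows that for $r\ge 2$ its bounds on the minimum distance and on the Singleton defect are equalities.
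\end{abstract}

\maketitle

\section*{Introduction}

When data are spread over many storage nodes, a failed node should be rebuilt by reading only a few others. Locally recoverable (LRC) codes \cite{GHSY} are designed for this task. Codes with locality $(r,\delta)$ \cite{PKLK} also tolerate simultaneous failures: each coordinate belongs to a set of at most $r+\delta-1$ coordinates inside which any $\delta-1$ erasures can be corrected.

Galindo, Hernando and Munuera \cite{GHM} obtained long codes of this kind over $\F_q$ as subfield-subcodes of $J$-affine variety codes over an extension $\F_Q$. Their main result, \cite[Theorem 2.14]{GHM}, gives a condition under which the orbits of an action of $\F_q^*$ are $(r,q-r)$ recovery sets. Its companion, \cite[Theorem 2.15]{GHM}, estimates the parameters when the length is $2(q-1)$ and yields optimal codes. (We number the results of \cite{GHM} as in its arXiv version.)

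The proof in \cite{GHM} starts from a basis of the subfield-subcode made of trace polynomials (Theorem 2.3). It evaluates this basis along an orbit (Lemma 2.7), finds the rank of the resulting matrix by a Vandermonde argument (Lemma 2.12), and obtains the local distance from a second such argument and the duality of MDS codes (Proposition 2.13). The companion theorem uses, in addition, a description of the duals of subfield-subcodes and the BCH bound.

Other methods cover parts of the main result. In one variable the codes are cyclic, and their locality follows from the criterion of Qiu, Zheng and Fu \cite[Section 3]{QZF}, which constructs local parity checks over the large field and then transfers them to the subfield. See \cite{CXHF} for an earlier case and \cite{GHMa} for a recent extension. In several variables, Galindo, Hernando and Mart\'in-Cruz \cite{GHMC} interpolate on the set of all evaluation points in a line parallel to an axis. Such a set is an orbit of \cite{GHM} only when the action moves a single variable and that variable ranges exactly over $\F_q^*$.

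In this article we prove the whole theorem without describing the subfield-subcode or its dual. A codeword is given by a polynomial over $\F_Q$. Along an orbit it becomes, up to a nonvanishing factor, a polynomial in one variable of degree less than $r$. If this polynomial is nonzero it has fewer than $r$ roots, whichever field contains its coefficients, and the theorem follows. The orbits and the homogeneity of monomials along them come from \cite{GHM}. The principle that a polynomial of large degree can have small degree on every orbit is that of Tamo and Barg \cite{TB}; see also \cite[Section 2.4]{KT}. Our contribution is to observe that this principle, applied over $\F_Q$, replaces the whole chain of results above, and that it gives the exact parameters in length $2(q-1)$.

Section \ref{sec1} contains the definitions concerning LRC codes. The codes are introduced in Subsection \ref{sub1}, and the main result is Theorem \ref{main} in Subsection \ref{sub2}. Subsection \ref{sub3} identifies the local codes and proves the companion result, Theorem \ref{double}. For completeness, Subsection \ref{sub4} treats the two theorems of \cite{GHM} on a single erasure. Section \ref{sec3} gives examples. We use only basic facts on finite fields, Lagrange interpolation and the classical Singleton bound.

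\section{LRC codes}
\label{sec1}

Let $\C$ be a linear $[n,k,d]$ code over $\F_q$. Its \emph{locality} is the least $r$ such that each coordinate is, on $\C$, a linear combination of at most $r$ other coordinates. Following \cite{GHM}, we call $\C$ \emph{sharp} if its locality is $d(\C^\perp)-1$.

For a set $S$ of coordinates, let $\C[S]$ be the code formed by the restrictions to $S$ of the words of $\C$. We give the zero code infinite minimum distance. (By Proposition \ref{mds}, this convention plays no role under the hypotheses of \cite[Theorem 2.14]{GHM}.) The set $S$ is an \emph{$(r,\delta)$ recovery set} for each of its elements if
\[
\#S\le r+\delta-1\quad\text{and}\quad d(\C[S])\ge\delta .
\]
If every coordinate lies in such a set, $\C$ has \emph{locality $(r,\delta)$}.

For $1\le t<d$, the \emph{$t$-locality} $r_t$ is the least integer such that every coordinate lies in a set $S$ with $\#S\le r_t+1$ and $d(\C[S])\ge t+1$. The \emph{$t$-th Singleton defect} is
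\begin{equation}\label{defect}
D_t=n+t+1-d-k-\left\lceil\frac{k}{r_t-t+1}\right\rceil t .
\end{equation}
It is nonnegative by \cite{PKLK}, and $\C$ is called \emph{$t$-optimal} when $D_t=0$.

\section{Locality of $J$-affine variety codes}
\label{sec2}

\subsection{The codes and their orbits}
\label{sub1}

We work in the setting of \cite{GHM}. Fix finite fields $\F_q\subseteq\F_Q$, integers $N_1,\dots,N_m>1$ such that each $N_j-1$ divides $Q-1$, and sets $\emptyset\ne L\subseteq J\subseteq\{1,\dots,m\}$ such that
\begin{equation}\label{div}
q-1\ \text{ divides }\ N_j-1\quad\text{for all } j\in L .
\end{equation}
Let $Z_J\subseteq\F_Q^m$ be the set of points whose $j$-th coordinate is a root of $X_j^{N_j-1}-1$ for $j\in J$, and of $X_j^{N_j}-X_j$ for $j\notin J$. Let $\mathcal H_J$ be the set of exponents $\ba=(a_1,\dots,a_m)$ such that $0\le a_j\le N_j-2$ for $j\in J$, and $0\le a_j\le N_j-1$ for $j\notin J$.

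We regard words as functions on $Z_J$, and write $P^{\ba}$ for the value at $P$ of $X^{\ba}=X_1^{a_1}\cdots X_m^{a_m}$. For $\Delta\subseteq\mathcal H_J$, the \emph{$J$-affine variety code} $E^J_\Delta$ is the $\F_Q$-span of the functions $X^{\ba}$, $\ba\in\Delta$. Its \emph{subfield-subcode} $\C^J_\Delta$ consists of the functions in $E^J_\Delta$ with all their values in $\F_q$.

The \emph{minimal cyclotomic set} $\I_{\ba}\subseteq\mathcal H_J$ is the set of exponents of the monomials $(X^{\ba})^{q^i}$, $i\ge0$, after reduction modulo the binomials that define $Z_J$. Thus the $j$-th entry is multiplied by $q^i$ and then changed by a multiple of $N_j-1$. Put $\sigma_L(\ba)=\sum_{j\in L}a_j$. By \eqref{div}, and because $q\equiv1\pmod{q-1}$,
\begin{equation}\label{const}
\sigma_L(\ba')\equiv\sigma_L(\ba)\pmod{q-1}\quad\text{for all }\ba'\in\I_{\ba}.
\end{equation}

Let $\lambda\cdot P$ be the point obtained from $P$ on multiplying by $\lambda$ the coordinates indexed by $L$. Then
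\begin{equation}\label{hom}
(\lambda\cdot P)^{\ba}=\lambda^{\sigma_L(\ba)}P^{\ba}.
\end{equation}
The \emph{orbit} of $P\in Z_J$ is $R_P=\{\lambda\cdot P:\lambda\in\F_q^*\}$. It lies in $Z_J$ by \eqref{div}, and it has $q-1$ points because the coordinates of $P$ indexed by $L\subseteq J$ are nonzero.

\subsection{Orbits as recovery sets}
\label{sub2}

The following is \cite[Theorem 2.14]{GHM}. It is stated there for $J=\{1,\dots,m\}$, a restriction that we do not need.

\begin{teo}\label{main}
Let $\Delta=\bigcup_{l=1}^z\I_{\ba_l}$, and suppose that
\[
\{\sigma_L(\ba_1),\dots,\sigma_L(\ba_z)\}=\{b,b+1,\dots,b+r-1\}
\]
for some integers $b$ and $1\le r\le q-2$. Then $R_P$ is an $(r,q-r)$ recovery set for every $P\in Z_J$. The code $\C^J_\Delta$ has locality $(r,q-r)$, and $r_{q-r-t}\le q-1-t$ for $t=1,\dots,q-r-1$.
\end{teo}

\begin{proof}
By \eqref{const}, each $\ba\in\Delta$ satisfies $\sigma_L(\ba)\equiv b+i(\ba)\pmod{q-1}$ for some $0\le i(\ba)<r$. Let $c=\sum_{\ba\in\Delta}u_{\ba}X^{\ba}$, with $u_{\ba}\in\F_Q$, be a codeword. By \eqref{hom}, for all $\lambda\in\F_q^*$,
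\[
c(\lambda\cdot P)=\lambda^b g(\lambda),\qquad\text{where}\quad g(T)=\sum_{\ba\in\Delta}u_{\ba}P^{\ba}\,T^{i(\ba)}\in\F_Q[T].
\]
Since $\deg g<r$, either $c$ vanishes on $R_P$ or it has at most $r-1$ zeros there. Hence
\[
d(\C^J_\Delta[S])\ge\#S-r+1\quad\text{for every }S\subseteq R_P .
\]
Taking $S=R_P$ gives the recovery set and the locality. Taking any $S\subseteq R_P$ with $P\in S$ and $\#S=q-t$ gives the bound on $r_{q-r-t}$.
\end{proof}

The proof is also the repair procedure: interpolate $g$ from any $r$ surviving coordinates of the orbit, and evaluate $\lambda^b g(\lambda)$ at the erased ones.

\subsection{The case $J=\{1,\dots,m\}$}
\label{sub3}

We did not need the dimension of the local codes. It is computed in \cite[Proposition 2.13]{GHM} on the way to the theorem, and we recover that statement by exhibiting $r$ codewords.

\begin{pro}\label{mds}
In Theorem \ref{main}, suppose that $J=\{1,\dots,m\}$. Then $\C^J_\Delta[R_P]$ is an MDS code with parameters $[q-1,r,q-r]$.
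\end{pro}

\begin{proof}
Let $\Tr:\F_Q\to\F_q$ be the trace, and choose $\theta$ with $\Tr(\theta)=1$. No coordinate of $P$ is zero, so we may define $c_l=\Tr(\theta X^{\ba_l}/P^{\ba_l})$. This function has values in $\F_q$ and is a linear combination of the $(X^{\ba_l})^{q^i}$, so it belongs to $\C^J_\Delta$. By \eqref{hom}, $c_l(\lambda\cdot P)=\lambda^{\sigma_L(\ba_l)}$ for $\lambda\in\F_q^*$. Thus $\C^J_\Delta[R_P]$ contains the $r$ linearly independent functions $\lambda^b,\dots,\lambda^{b+r-1}$. Its dimension is at least $r$ and its distance is at least $q-r$, and the Singleton bound forces equality in both.
\end{proof}

We turn to the codes of length $2(q-1)$, which have just two orbits.

\begin{teo}\label{double}
Let $q$ be odd, $Q=q^2$, $m=1$, $J=L=\{1\}$ and $N_1=2(q-1)+1$. Let $\Delta=\bigcup_{a=0}^{r-1}\I_a$ with $2\le r\le q-2$, and put $h=\lfloor r/2\rfloor$. Then $\C=\C^J_\Delta$ has parameters
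\[
[\,2(q-1),\ r+h,\ q+1-2h\,].
\]
It is sharp and has locality $(r,q-r)$. Moreover $r_t=r+t-1$ for $1\le t\le q-r-1$, and $D_{q-r-1}=h-1$. In particular, $\C$ is $(q-r-1)$-optimal if and only if $r\in\{2,3\}$.
\end{teo}

\begin{proof}
The locality $(r,q-r)$ is given by Theorem \ref{main}.

\emph{Dimension.} We have $Z_J=\F_q^*\cup\gamma\F_q^*$, where $\gamma^{q-1}=-1$ and hence $\nu=\gamma^2\in\F_q^*$. Modulo $2(q-1)$, multiplication by $q$ fixes even numbers and adds $q-1$ to odd ones. So $E^J_\Delta$ consists of the functions
\[
c=A(X^2)+XB_0(X^2)+X^{q}B_1(X^2),
\]
with $A,B_0,B_1\in\F_Q[Y]$, $\deg A<r-h$ and $\deg B_0,\deg B_1<h$. Put $B=B_0+B_1$ and $\widetilde B(Y)=\gamma\,(B_0-B_1)(\nu Y)$. As $q$ is odd, $(B,\widetilde B)$ ranges over all pairs of polynomials of degree less than $h$. For $\lambda\in\F_q^*$,
\begin{equation}\label{two}
c(\lambda)=A(\lambda^2)+\lambda B(\lambda^2),\qquad
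c(\gamma\lambda)=A(\nu\lambda^2)+\lambda\widetilde B(\lambda^2).
\end{equation}
Both right-hand sides have degree less than $r$ in $\lambda$. By Lagrange interpolation on $\F_q^*$, the word $c$ determines $A,B,\widetilde B$, and it has values in $\F_q$ exactly when these polynomials have coefficients in $\F_q$. Therefore $k=(r-h)+2h=r+h$, and $\C$ spans $E^J_\Delta$ over $\F_Q$.

\emph{Distance.} If $c\in\C$ is not identically zero on either orbit, then its weight is at least
\[
2(q-r)\ge q-r+2\ge q+1-2h .
\]
If $c\ne0$ vanishes on one orbit, then $A=0$ by \eqref{two}. On the other orbit $c$ equals $\lambda B(\lambda^2)$ or $\lambda\widetilde B(\lambda^2)$, so it has at most $2(h-1)$ zeros there, and its weight is again at least $q+1-2h$. This weight is attained when $A=\widetilde B=0$ and $B$ is the monic polynomial of degree $h-1$ whose roots are $h-1$ distinct squares of $\F_q^*$.

\emph{Localities and defect.} The code $E^J_\Delta$ contains all polynomials of degree less than $r$, so any $r$ of its coordinates are linearly independent. The same holds for $\C$, which spans it. On the other hand, any $r$ coordinates in an orbit determine the remaining ones in that orbit. Hence $\C$ has locality $r$ and $d(\C^\perp)=r+1$, so it is sharp.

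By the same independence, a nonempty set $S$ with $d(\C[S])\ge t+1\ge2$ has more than $r$ elements, and $\dim\C[S]\ge r$. The Singleton bound gives $\#S\ge r+t$. Together with Theorem \ref{main}, this shows that $r_t=r+t-1$ for $1\le t\le q-r-1$. Finally $\lceil k/r\rceil=2$, so \eqref{defect} gives
\[
D_{q-r-1}=(2q-1)-(q+1-2h)-(r+h)-(q-r-1)=h-1.\qedhere
\]
\end{proof}

\begin{rem}
The numerical assertions of \cite[Theorem 2.15]{GHM} are $n=2(q-1)$ and
\[
k=2r-\left\lceil\tfrac r2\right\rceil,\qquad
d\ge q-1-2\left\lfloor\tfrac{r-2}2\right\rfloor,\qquad
D_{q-r-1}\le\left\lceil\tfrac r2\right\rceil+2\left\lfloor\tfrac{r-2}2\right\rfloor+1-r .
\]
The three right-hand sides equal $r+h$, $q+1-2h$ and $h-1$. So Theorem \ref{double} proves that result, with equality in both bounds. The statement in \cite{GHM} does not explicitly exclude $r=1$. In that case $\C$ is the repetition code, and all the assertions are immediate except the last, which fails because the defect is $0$ and the bound is $-1$.
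\end{rem}

\subsection{The case of a single erasure}
\label{sub4}

Theorems 2.8 and 2.9 of \cite{GHM} bound the locality for arbitrary $J$ when the values of $\sigma_L$ need not be consecutive. Each follows from one linear relation that can be checked on monomials. The first is contained in the next statement.

\begin{pro}
If $\Delta=\bigcup_{l=1}^r\I_{\ba_l}$ with $r\le q-2$, then $\C^J_\Delta$ has locality at most $r$.
\end{pro}

\begin{proof}
Let $\eta$ generate $\F_q^*$. As for cyclic codes, form the check polynomial
\[
w(T)=\prod_{l=1}^r\bigl(T-\eta^{\sigma_L(\ba_l)}\bigr)=\sum_{i=0}^r w_iT^i\in\F_q[T].
\]
By \eqref{const} and \eqref{hom}, $\sum_i w_i(\eta^i\cdot P)^{\ba}=P^{\ba}\,w(\eta^{\sigma_L(\ba)})=0$ for all $\ba\in\Delta$ and $P\in Z_J$. Thus $\sum_i w_i\,c(\eta^i\cdot P)=0$ for every codeword $c$. These $r+1$ points are distinct and $w_0\ne0$, so the relation recovers $c(P)$.
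\end{proof}

For the second we compare averages over two subgroups. A similar device is used for cyclic codes in \cite[Proposition 4.10]{TBGC}.

\begin{pro}\label{twogroups}
Let $L=\{1\}$ and $\Delta=\bigcup_{l=1}^{q-1}\I_{\ba_l}$, where the first entries $e_l$ of the $\ba_l$ are pairwise distinct modulo $q-1$. Suppose that one of them, $e=e_v>1$, divides $N_1-1$ and is coprime to $q-1$ and to every $e_l$ with $l\ne v$. Then $\C^J_\Delta$ has locality at most $q+e-3$.
\end{pro}

\begin{proof}
The first entry $y$ of an element of $\I_{\ba_l}$ is congruent to some $q^ie_l$ modulo $N_1-1$, and $q$ is coprime to $e$ because $e$ divides $Q-1$. So each of the conditions $y\equiv0\pmod e$ and $y\equiv e\pmod{q-1}$ is equivalent to $l=v$. For every codeword $c=\sum u_{\ba}X^{\ba}$ and every $P\in Z_J$ we get
\[
\frac1e\sum_{\omega^e=1}c(\omega\cdot P)
=\sum_{\ba\in\I_{\ba_v}}u_{\ba}P^{\ba}
=\frac1{q-1}\sum_{\lambda\in\F_q^*}\lambda^{-e}c(\lambda\cdot P).
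\]
The two groups meet only in $1$. Hence the outer terms give a relation over $\F_q$ among $q+e-2$ coordinates. For a fixed $\omega\ne1$, the coefficient of $c(\omega\cdot P)$ in this relation is nonzero, and $\omega\cdot P$ ranges over all of $Z_J$ as $P$ does.
\end{proof}

The bound in \cite[Theorem 2.9]{GHM} is $q+e-2$. The hypothesis $e>1$ is not written there, but it is necessary: for $m=1$, $Q=N_1=q\ge3$ and $\Delta=\{0,\dots,q-2\}$, the other hypotheses hold with $e=1$ and the code is all of $\F_q^{q-1}$.

\section{Examples}
\label{sec3}

\begin{exa}
For $q=7$ and $r=3$, Theorem \ref{double} gives a $3$-optimal $[12,4,6]$ code with locality $(3,4)$. We may take $\nu=3$. With $A=1+Y$, $B=1$ and $\widetilde B=2$, and with each orbit ordered by $\lambda=1,\dots,6$, formula \eqref{two} gives the codeword
\[
(3,0,6,0,3,1\mid 6,3,6,1,2,2).
\]
Suppose that its first three entries are erased. The only polynomial $g$ of degree less than $3$ with $g(4)=0$, $g(5)=3$ and $g(6)=1$ is $1+T+T^2$. Its values at $1,2,3$ are the missing entries $3,0,6$.
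\end{exa}

\begin{exa}
Table \ref{tab} lists the codes of Theorem \ref{double} for $q=11$. The first six rows agree with \cite[Table 3]{GHM}, except that the dimension for $r=3$ is printed there as $5$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{ccccc}
\hline
$q$ & $[n,k,d]$ & $d^\perp$ & $(r,\delta)$ & $D_{\delta-1}$\\
\hline
11 & $[20,3,10]$ & 3 & $(2,9)$ & 0\\
11 & $[20,4,10]$ & 4 & $(3,8)$ & 0\\
11 & $[20,6,8]$ & 5 & $(4,7)$ & 1\\
11 & $[20,7,8]$ & 6 & $(5,6)$ & 1\\
11 & $[20,9,6]$ & 7 & $(6,5)$ & 2\\
11 & $[20,10,6]$ & 8 & $(7,4)$ & 2\\
11 & $[20,12,4]$ & 9 & $(8,3)$ & 3\\
11 & $[20,13,4]$ & 10 & $(9,2)$ & 3\\
\hline
\end{tabular}
\end{center}
\caption{Exact parameters of the codes of length $20$ over $\F_{11}$.}
\label{tab}
\end{table}
\end{exa}

\end{document}
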